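\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pfbox}{\hspace*{\fill}\mbox{\rule{1ex}{1.4ex}}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\bf Self-dual integral forms of holomorphic\\[4pt]
vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}

Holomorphic vertex operator algebras are analogues of even unimodular
lattices, but unlike lattices they are defined over the complex
numbers. To reduce one of them modulo a prime without losing its
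nondegenerate bilinear form, one needs a self-dual integral form. In
\cite{Bo1}, Borcherds constructs an integral form of the vertex
operator algebra $V_L$ of an even lattice $L$, and this form is
self-dual when $L$ is unimodular. The work of Borcherds and Ryba
\cite{BR} on modular moonshine called for such a form of the moonshine
module $V^\natural$ of \cite{FLM}. Dong and Griess \cite{DG} and McRae
\cite{Mc} develop the general theory of integral forms, and in
\cite{C}, Carnahan constructs a self-dual integral form of
$V^\natural$. His proof glues together cyclic orbifolds of the Leech
lattice vertex operator algebra.

In central charge $24$ there are $70$ strongly rational holomorphic
vertex operator algebras with nonzero weight one subspace, and all of
them are cyclic orbifolds of the Leech lattice vertex operator algebra
(cf.\ \cite{S}, \cite{EMS} and \cite{MS}). One is thus led to ask
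whether all holomorphic vertex operator algebras have self-dual
integral forms and, if they do not, which ones do. The determinant of a
particular form cannot decide this. A vertex operator algebra has many
forms, and after square roots are adjoined to the ring of coefficients
every lattice lies in a self-dual one. An obstruction must involve the
vertex operators.

A second integrality question comes from topology. In \cite{Bo2},
Borcherds proves that the constant term of the character of $V_L$ is
divisible by $24$ if $L$ is even and unimodular of rank $24k$. The
conjectured relation between field theories and topological modular
forms predicts a divisibility property for all unitary holomorphic
theories (cf.\ \cite{GJ}). In the form given by Lin and Pei \cite{LP},
it says that $12$ divides $k \dim V_k$ when the central charge is
$24k$. They verify this for several families of examples.

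In this work, we obtain two obstructions which do not depend on the
choice of a form or of a ring of coefficients. The first comes from the
Casimir operator of the Lie algebra $V_1$ acting on $V \otimes V$. A
self-dual form forces its eigenvalues to be integral, and we show that
these eigenvalues detect the discriminant of the lattice associated to
$V$ by Dong and Mason (\cite{DM1}, \cite{Ma}). The second comes from
traces of vectors of weight two. It shows that $12$ divides $\dim V_k$
whenever $V$ has central charge $24k$ and a self-dual integral form.
This proves the prediction of \cite{LP} for such $V$. It also gives, for
every prime $p$, a holomorphic vertex operator algebra with $V_1 = 0$
which has no self-dual form unless $p$ is inverted.

Our main result is that a strongly rational holomorphic vertex operator
algebra with a self-dual form over the ring of all algebraic integers
is a tensor product $V_L \otimes W$, where $L$ is even and unimodular
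and $W_1 = 0$. This holds in every central charge. With the theorems of
Borcherds and Carnahan, it settles the question for the $71$ known
holomorphic vertex operator algebras of central charge $24$: the $24$
lattice algebras and the moonshine module have self-dual integral
forms, and the other $46$ do not. We do not classify the possible
factors $W$, and we do not prove the prediction of \cite{LP} without a
hypothesis on integral forms.

\section{Integral forms and their discriminants}

We write $Y(v,x) = \sum_{n \in \Z} v_n x^{-n-1}$ for the vertex
operators of $V$, $\one$ for the vacuum, and $\omega$ for the conformal
vector, with modes $L(n)$ and central charge $c$. For $v \in V_m$, the
operator $o(v) = v_{m-1}$ preserves each weight space.

Throughout, $V$ is {\it strongly rational}. That is, $V$ is simple,
rational, $C_2$-cofinite and isomorphic to its contragredient, and
$V = \bigoplus_{n \geq 0} V_n$ with $V_0 = \C\one$. We call $V$ {\it
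holomorphic} if, in addition, $V$ is its only irreducible module. By
\cite{L1}, $L(1)V_1 = 0$, and $V$ has a unique invariant bilinear form
$(\cdot,\cdot)$ with $(\one,\one) = 1$. This form is symmetric and
nondegenerate, and $L(n)$ is adjoint to $L(-n)$. In particular,
\begin{equation}\label{L2}
L(2)v = (v,\omega)\one \qquad \mbox{for } v \in V_2 .
\end{equation}
The space $V_1$ is a Lie algebra with bracket $a_0b$. We give it the
invariant form defined by $a_1 b = \langle a,b\rangle \one$, so that
$\langle a,b\rangle = -(a,b)$.

\begin{defn}
{\em Let $R$ be a subring of $\C$. An} $R$-form {\em of $V$ is a graded
$R$-submodule $\Lambda = \bigoplus_n \Lambda_n$ of $V$ such that

(1) $\one \in \Lambda$, and $u_m v \in \Lambda$ for all
$u,v \in \Lambda$ and $m \in \Z$;

(2) each $\Lambda_n$ is finitely generated and projective over $R$, and
the natural map $\C \otimes_R \Lambda_n \rightarrow V_n$ is an
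isomorphism.

\noindent We put
$\Lambda_n^* = \{v \in V_n : (v,\Lambda_n) \subseteq R\}$. The form is}
self-dual {\em if $\Lambda_n^* = \Lambda_n$ for all $n$. A prime number
$p$ is} bad {\em for $V$ if $V$ has no self-dual $R$-form for any
subring $R$ of $\C$ in which $p$ is not invertible.}
\end{defn}

We do not require that $\omega \in \Lambda$. No prime number is
invertible in the ring $\overline{\Z}$ of algebraic integers. Thus a
vertex operator algebra with a bad prime has no self-dual form over
$\Z$, over the integers of a number field, or over $\overline{\Z}$.

Our results apply to forms which are not self-dual as well. They are
stated in terms of an element $e \in R$ with
$e\Lambda_n^* \subseteq \Lambda_n$, for $n = 1$ or $n = 2$. For a
self-dual form we may take $e = 1$.

Recall that a complex number is integral over $R$ if and only if it lies
in every valuation ring $\OO$ of the field $\C$ which contains $R$. For
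such an $\OO$, the span $\OO\Lambda$ is an $\OO$-form. Its weight spaces
are free, since $\OO$ is local, and the dual of $\OO\Lambda_n$ is
$\OO\Lambda_n^*$, since $\Lambda_n$ is finitely generated and projective.
To prove that a number is integral over $R$, we may therefore assume
that $R = \OO$. We will then use the fact that $\OO$ is integrally closed
in $\C$, so that all eigenvalues of a matrix over $\OO$ lie in $\OO$.

\begin{lem}\label{rational}
If a rational number $r$ is integral over $R$ and the prime $p$ is not
invertible in $R$, then $p$ does not divide the denominator of $r$.
\end{lem}

{\it Proof}: Write $r = a/b$ in lowest terms. A monic equation of degree
$n$ for $r$ shows that $a^n \in bR$. If $p$ divides $b$, then $pR$
contains the coprime integers $p$ and $a^n$, and so $pR = R$. \pfbox

\section{The lattice associated to a Cartan subalgebra}

The material of this section comes from work of Dong and Mason, and of
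Li. We include the short arguments which put it in the form we need.

By \cite{DM1}, the Lie algebra $V_1$ is reductive. Let $H$ be a Cartan
subalgebra. The form $\langle\cdot,\cdot\rangle$ is nondegenerate on
$H$, and we use it to identify $H$ with its dual. Let $\omega_H$ be the
conformal vector of the Heisenberg vertex operator algebra generated by
$H$. Write $L_H(n)$ and $L'(n)$ for the modes of $\omega_H$ and of
$\omega' = \omega - \omega_H$. We have $h_n\omega' = 0$ for $h \in H$
and $n \geq 0$. By \cite{FZ}, the kernel of $L'(-1)$ is the largest
subalgebra of $V$ with conformal vector $\omega_H$, and it commutes with
$\omega'$. The following is a theorem of Mason \cite{Ma}, sharpening a
result of \cite{DM1}.

\begin{prop}\label{Mason}
There is a positive definite even lattice $L \subseteq H$, of rank
$\dim H$, such that $\ker L'(-1)$ is the lattice vertex operator algebra
$V_L$.
\end{prop}

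We call $L$ the {\it associated lattice} of $V$ and write $L^*$ for its
dual. If $V_1 = 0$, then $L = 0$.

Every weak $V_L$-module is a direct sum of the irreducible modules
$V_{L+\gamma}$, for $\gamma \in L^*/L$ (see \cite{DLM}). Hence
\begin{equation}\label{decomposition}
V = \bigoplus_{\gamma \in L^*/L} V_{L+\gamma} \otimes W_\gamma ,
\end{equation}
where $L_H(0)$ acts on the first factors and $L'(0)$ acts on the
multiplicity spaces $W_\gamma$. In particular, $H$ acts semisimply. For
$\lambda \in H$, let
\[
V(\lambda) = \{v \in V : h_0 v = \langle h,\lambda\rangle v
\mbox{ for all } h \in H\},
\]
and let $Q = \{\lambda \in H : V(\lambda) \neq 0\}$. For
$\lambda \in Q$, let $m(\lambda)$ be the smallest eigenvalue of $L(0)$
on $V(\lambda)$.

\begin{prop}\label{weights}
The set $Q$ is a lattice with $L \subseteq Q \subseteq L^*$. The
function $m(\lambda) - \frac12\langle\lambda,\lambda\rangle$ is bounded
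on $Q$.
\end{prop}

{\it Proof}: By (\ref{decomposition}), $Q$ is a union of cosets of $L$ in
$L^*$. Since $V$ is simple, $Y(u,x)v \neq 0$ for nonzero $u,v \in V$
(\cite{DL}, Proposition 11.9). Thus $Q/L$ is closed under addition, and
so it is a subgroup of the finite group $L^*/L$.

The smallest eigenvalue of $L_H(0)$ on the $\lambda$-weight space of
$V_{L+\lambda}$ is $\frac12\langle\lambda,\lambda\rangle$. It follows
that $m(\lambda) - \frac12\langle\lambda,\lambda\rangle$ is the smallest
eigenvalue of $L'(0)$ on $W_{L+\lambda}$. This depends only on the class
of $\lambda$ in the finite group $Q/L$. \pfbox

\begin{prop}\label{holomorphic}
If $V$ is holomorphic, then $Q = L^*$.
\end{prop}

{\it Proof}: It suffices to show that $Q^* \subseteq L$. Let
$u \in Q^*$. Then $u_0$ is semisimple on $V$ with integer eigenvalues.
Following Li \cite{L2}, put
\[
\Delta(u,x) = x^{u_0}
\exp\Big(\sum_{n \geq 1} \frac{u_n}{-n}(-x)^{-n}\Big), \qquad
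Y^u(v,x) = Y(\Delta(u,x)v,x) .
\]
By \cite{L2}, $(V,Y^u)$ is an irreducible weak $V$-module, and by
\cite{ABD} it is an ordinary module. The formula for $\Delta(u,x)$ gives
\[
Y^u(h,x) = Y(h,x) + \langle u,h\rangle x^{-1} \quad \mbox{for } h \in H,
\qquad Y^u(\omega',x) = Y(\omega',x) .
\]
Since $V$ is holomorphic, there is an isomorphism of modules from
$(V,Y)$ to $(V,Y^u)$. Let $y$ be the image of $\one$. Then
$(h_0 + \langle u,h\rangle)y = 0$ for $h \in H$, and $L'(-1)y = 0$. So
$y$ is a nonzero vector of $V_L$ of weight $-u$ under $H$, and therefore
$u \in L$. \pfbox

\section{The Casimir operator of the weight one subspace}

Let $\{b^i\}$ and $\{\tilde b^i\}$ be dual bases of $V_1$ with respect
to $\langle\cdot,\cdot\rangle$. The operator
\[
\Omega = \sum_i b^i_0 \otimes \tilde b^i_0
\]
on $V \otimes V$ does not depend on the bases, and it preserves each
$V_m \otimes V_n$. We will compute some of its eigenvalues using root
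vectors, and bound their denominators using a basis of an integral form.
These two bases need not be related in any way. In particular, the
integral form need not be compatible with $H$.

The roots of $V_1$ belong to $Q$. Fix a system of positive roots. Let
$Q^+$ be the set of $\lambda \in Q$ such that $V(\lambda)$ contains a
nonzero vector which is homogeneous for $L(0)$ and is killed by $a_0$
for every positive root vector $a \in V_1$.

\begin{prop}\label{highest}
The set $Q^+$ generates the group $Q$.
\end{prop}

{\it Proof}: By Proposition \ref{weights}, there is a constant $C$ such
that
\[
m(\lambda+\alpha) - m(\lambda) \geq \langle\lambda,\alpha\rangle - C
\]
for all $\lambda \in Q$ and all roots $\alpha$. Suppose that
$\langle\lambda,\alpha\rangle > C$ for every positive root $\alpha$, and
let $v$ be a nonzero vector of $V(\lambda) \cap V_{m(\lambda)}$. If $a$
is a root vector for a positive root $\alpha$, then $a_0v$ lies in
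$V(\lambda+\alpha) \cap V_{m(\lambda)}$. This space is zero because
$m(\lambda+\alpha) > m(\lambda)$. Hence $\lambda \in Q^+$.

Since $Q$ has full rank, there is a $\xi \in Q$ with
$\langle\xi,\alpha\rangle > 0$ for all positive roots $\alpha$. Given
$\lambda \in Q$, both $\lambda + n\xi$ and $n\xi$ lie in $Q^+$ when $n$
is large. \pfbox

\begin{prop}\label{Casimir}
Let $\Lambda$ be an $R$-form of $V$, and let $e \in R$ satisfy
$e\Lambda_1^* \subseteq \Lambda_1$. Then $e\langle\lambda,\mu\rangle$ is
integral over $R$ for all $\lambda,\mu \in Q$.
\end{prop}

{\it Proof}: We may assume that $R$ is a valuation ring $\OO$ of $\C$.
By Proposition \ref{highest} and bilinearity, we may also assume that
$\lambda,\mu \in Q^+$. Choose $v \in V(\lambda) \cap V_m$ and
$w \in V(\mu) \cap V_n$ as in the definition of $Q^+$.

First let $\{b^i\}$ consist of a basis of $H$ and of root vectors. The
vector dual to a root vector belongs to the opposite root. So each term
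of $\Omega$ which comes from a root has a positive root vector as one of
its two factors, and it kills $v \otimes w$. The terms coming from $H$
give
\[
\Omega(v \otimes w) = \langle\lambda,\mu\rangle\, v \otimes w .
\]

Now let $\{b^i\}$ be an $\OO$-basis of $\Lambda_1$. Then
$\tilde b^i \in \Lambda_1^*$, so $e\tilde b^i \in \Lambda_1$. Hence
$e\Omega$ preserves the free $\OO$-module
$\Lambda_m \otimes_{\OO} \Lambda_n$, and its eigenvalues on
$V_m \otimes V_n$ lie in $\OO$. One of them is
$e\langle\lambda,\mu\rangle$. \pfbox

Proposition \ref{Casimir} does not assume that $V$ is holomorphic, and
it already restricts the Lie algebra $V_1$ severely. Recall that on a
simple ideal of $V_1$ the form $\langle\cdot,\cdot\rangle$ is $\ell$
times the form for which long roots have norm $2$. The {\it level} $\ell$
is a positive integer \cite{DM3}.

\begin{cor}\label{levels}
If $V$ has no bad primes, then every simple ideal of $V_1$ is simply
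laced of level $1$, of type $B_n$ and level $1$, or of type $A_1$ and
level $2$. Every odd prime which divides the level of a simple ideal of
$V_1$ is bad for $V$.
\end{cor}

{\it Proof}: By Proposition \ref{Casimir} and Lemma \ref{rational}, a
prime is bad if it divides the denominator of the inner product of two
roots. At level $\ell$, a long root has norm $2/\ell$. If the ideal has
rank at least $2$, there are two roots with inner product $1/\ell$. In
types $C_n$ $(n \geq 3)$ and $F_4$, there are two short roots with inner
product $1/(2\ell)$. In type $G_2$, a short root has norm $2/(3\ell)$.
\pfbox

\section{Traces in weight two and the constant term of the character}

In this section, $V$ is holomorphic with $c = 24k > 0$. For $v \in V$
homogeneous, let
\[
Z(v,\tau) = \sum_{n \geq 0} \big(\tr_{V_n} o(v)\big)\, q^{n-k},
\qquad q = e^{2\pi i\tau} .
\]
The constant term of the character $Z(\one,\tau)$ is $\dim V_k$. If $v$
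is primary of weight $m$, then Zhu's theorem \cite{Z} says that
$Z(v,\tau)$ is a weakly holomorphic modular form of weight $m$ for
$SL_2(\Z)$, with a character. This character is trivial, since it is
trivial on $\tau \mapsto \tau + 1$.

The next proof rests on the vanishing of the constant term of a form of
weight two, as does the argument of \cite{Bo2} for lattices. Trace
functions of primary vectors are used in a similar way in \cite{DM2} and
\cite{H}.

\begin{prop}\label{trace}
For every $v \in V_2$,
\begin{equation}\label{constant}
\tr_{V_k} o(v) = \frac{(v,\omega)}{12}\dim V_k .
\end{equation}
If $V = V^\natural$, then for every $v \in V_2$ and every $n$,
\begin{equation}\label{moonshine}
\tr_{V_n} o(v) = \frac{(v,\omega)}{12}\, n \dim V_n .
\end{equation}
\end{prop}

{\it Proof}: Put $a = \frac12 L(1)v$, and define $w \in V_2$ by
\[
v = \frac{(v,\omega)}{12k}\,\omega + L(-1)a + w .
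\]
Since $L(1)V_1 = 0$, the vector $a$ is primary, and we have
$L(1)L(-1)a = 2a$ and $L(2)L(-1)a = 0$. We also have $L(1)\omega = 0$
and $L(2)\omega = 12k\one$. By (\ref{L2}), it follows that $w$ is
primary.

The form $Z(a,\tau)$ has odd weight, so it is zero. Since
$o(L(-1)a) = -o(a)$, the second summand of $v$ has trace zero on every
$V_n$. Next, $Z(w,\tau)\,d\tau$ is a differential on the compact modular
curve of level one which is holomorphic away from the cusp. Its residue
at the cusp must vanish, and so $\tr_{V_k} o(w) = 0$. As
$o(\omega) = L(0)$, this proves (\ref{constant}).

If $V = V^\natural$, then $k = 1$. The form $Z(w,\tau)$ has no pole at
the cusp because $o(w)\one = 0$. There are no nonzero holomorphic
modular forms of weight two and level one, and (\ref{moonshine})
follows. \pfbox

\begin{lem}\label{vector}
Let $\OO$ be a valuation ring of $\C$, let $\Lambda$ be an $\OO$-form of
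$V$, and let $e \in \OO$ satisfy $e\Lambda_2^* \subseteq \Lambda_2$.
There is a $v \in \Lambda_2$ such that $t = (v,\omega)$ is nonzero and
$e/t \in \OO$.
\end{lem}

{\it Proof}: The $\OO$-module $(\Lambda_2,\omega) \subseteq \C$ is nonzero
and finitely generated. Hence it is generated by one element
$t = (v,\omega)$. Then $\omega/t \in \Lambda_2^*$, so
$(e/t)\omega \in \Lambda_2$, and $(e/t)L(0)$ preserves $\Lambda$. The
spaces $V_2$ and $V_3$ are nonzero, since they contain $\omega$ and
$L(-1)\omega$. Therefore $2e/t$ and $3e/t$ lie in $\OO$, and so does
their difference. \pfbox

\begin{thm}\label{divisibility}
Let $V$ be a strongly rational holomorphic vertex operator algebra of
central charge $24k > 0$. Let $\Lambda$ be an $R$-form of $V$, and let
$e \in R$ satisfy $e\Lambda_2^* \subseteq \Lambda_2$. Then
$\frac{e}{12}\dim V_k$ is integral over $R$. In particular, if neither
$2$ nor $3$ is bad for $V$, then $12$ divides $\dim V_k$.
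\end{thm}

{\it Proof}: We may assume that $R = \OO$. Take $v$ and $t$ as in Lemma
\ref{vector}. The operator $o(v)$ preserves $\Lambda_k$, so its trace
$\frac{t}{12}\dim V_k$ lies in $\OO$. Multiplying by $e/t$ gives the
first statement. The second follows from Lemma \ref{rational}. \pfbox

Thus the prediction $12 \mid k\dim V_k$ of \cite{LP} holds whenever $V$
has a $\overline{\Z}$-form with $k\Lambda_2^* \subseteq \Lambda_2$. No
unitarity assumption is needed.

We next show that bad primes also occur when $V_1 = 0$. Let $n \geq 3$,
and let $\sigma$ be the cyclic permutation of the factors of
$(V^\natural)^{\otimes n}$. By \cite{BDM}, if $\sigma^j$ has order
$m > 1$, then the irreducible $\sigma^j$-twisted module has lowest weight
$n(1 - m^{-2})$. This number is greater than $2$, and for $j = 1$ it lies
in $\frac1n\Z$. By \cite{EMS}, there is therefore a strongly rational
holomorphic vertex operator algebra $U = U^{(n)}$ of central charge
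$24n$, the cyclic orbifold by $\sigma$. As a module for the fixed point
subalgebra $F$ of $\sigma$, it is the direct sum of $F$ and of submodules
of these twisted modules. In particular, $U_1 = 0$ and $U_2 = F_2$.

\begin{prop}\label{permutation}
Let $\Lambda$ be an $R$-form of $U^{(n)}$, and let $e \in R$ satisfy
$e\Lambda_2^* \subseteq \Lambda_2$. Then $2e/n$ is integral over $R$.
Thus every odd prime dividing $n$ is bad for $U^{(n)}$, and $2$ is bad
if $4$ divides $n$.
\end{prop}

{\it Proof}: We may assume that $R = \OO$. For $u \in V^\natural$, let
$\delta(u) \in F$ be the sum of the $n$ tensors which have $u$ in one
place and $\one$ in all the others. Since $V^\natural_1 = 0$, the map
$\delta : V^\natural_j \rightarrow F_j$ is an isomorphism for $j = 2$ and
$j = 3$. For $u \in V^\natural_2$ and $y \in V^\natural$, we have
\[
o(\delta(u))\,\delta(y) = \delta(o(u)y), \qquad
(\delta(u),\omega) = n\,(u,\omega^\natural),
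\]
where $\omega^\natural$ is the conformal vector of $V^\natural$. The
first identity holds because $o(u)\one = 0$, and the second follows from
(\ref{L2}).

Take $v = \delta(u)$ and $t$ as in Lemma \ref{vector}. The eigenvalues
of $o(v)$ on $U_j$ lie in $\OO$. Hence so does its trace on the invariant
subspace $F_j$. We have $\dim V^\natural_2 = 196884$ and
$\dim V^\natural_3 = 21493760$. By (\ref{moonshine}), the traces on
$F_2$ and $F_3$ are
\[
32814\,\frac{t}{n} \qquad \mbox{and} \qquad 5373440\,\frac{t}{n} .
\]
The greatest common divisor of $32814 = 2 \cdot 3^2 \cdot 1823$ and
$5373440 = 2^9 \cdot 5 \cdot 2099$ is $2$. So $2t/n \in \OO$, and hence
$2e/n \in \OO$. The last statement follows from Lemma \ref{rational}.
\pfbox

\section{The structure of holomorphic vertex operator algebras with
self-dual integral forms}

We now combine the results of Sections 3 and 4 to obtain our main
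theorem.

\begin{thm}\label{main}
Let $V$ be a strongly rational holomorphic vertex operator algebra with
associated lattice $L$, and let $N$ be the exponent of $L^*/L$.

(1) If $\Lambda$ is an $R$-form of $V$ and $e \in R$ satisfies
$e\Lambda_1^* \subseteq \Lambda_1$, then $e/N$ is integral over $R$. In
particular, every prime dividing $|L^*/L|$ is bad for $V$.

(2) Suppose that $V$ has a self-dual $\overline{\Z}$-form or, more
generally, that $V$ has no bad primes. Then $L$ is even and unimodular,
and
\[
V \cong V_L \otimes W ,
\]
where $W$ is a strongly rational holomorphic vertex operator algebra
with $W_1 = 0$.
\end{thm}

{\it Proof}: There is nothing to prove if $L = 0$. Otherwise, the numbers
$\langle\lambda,\mu\rangle$ with $\lambda,\mu \in L^*$ generate the
additive group $\frac1N\Z$. By Proposition \ref{holomorphic}, we have
$Q = L^*$. So Proposition \ref{Casimir} shows that $e/N$ is integral
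over $R$. Taking $e = 1$ and applying Lemma \ref{rational} completes the
proof of (1).

If $V$ has no bad primes, then $L^* = L$ by (1). The decomposition
(\ref{decomposition}) then has a single term, and it gives an
isomorphism of vertex operator algebras $V \cong V_L \otimes W$, where
$W$ is the commutant of $V_L$. A vector of $W_1$ commutes with the
Cartan subalgebra $H$, so it lies in $H$. It is also orthogonal to $H$,
so it is zero.

It remains to check that $W$ inherits our hypotheses. It is simple, it
has $W_0 = \C\one$, and the invariant form of $V$ is nondegenerate on
it. It is $C_2$-cofinite because
$V/C_2(V) \cong V_L/C_2(V_L) \otimes W/C_2(W)$. Finally, for an
admissible $W$-module $M$, the $V$-submodules of $V_L \otimes M$ are the
spaces $V_L \otimes M'$ with $M'$ a submodule of $M$. Since
$V_L \otimes M$ is a direct sum of copies of $V$, the module $M$ is a
direct sum of copies of $W$. \pfbox

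Conversely, if $L$ is even and unimodular and $W$ has a self-dual
$R$-form, then so does $V_L \otimes W$. Indeed, one takes the tensor
product with Borcherds' self-dual $\Z$-form of $V_L$ (\cite{Bo1}; cf.\
\cite{BR} and \cite{DG}).

\begin{cor}\label{24}
Let $V$ be a strongly rational holomorphic vertex operator algebra of
central charge $24$ with $V_1 \neq 0$. The following are equivalent:

(1) $V$ has a self-dual $\Z$-form;

(2) $V$ has a self-dual $\overline{\Z}$-form;

(3) $V$ has no bad primes;

(4) $V$ is the vertex operator algebra of an even unimodular lattice.

\noindent Consequently, of the $70$ vertex operator algebras on
Schellekens' list with $V_1 \neq 0$ together with $V^\natural$, exactly
$25$ have self-dual integral forms.
\end{cor}

{\it Proof}: It is clear that (1) implies (2) and that (2) implies (3).
Borcherds' form shows that (4) implies (1). Assume (3), and write
$V \cong V_L \otimes W$ as in Theorem \ref{main}. Since $V_1 \neq 0$, we
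have $L \neq 0$, and $W$ has central charge less than $24$. By
\cite{DM1} and \cite{DM2}, a strongly rational holomorphic vertex
operator algebra of central charge less than $24$ is either $\C$ or a
lattice vertex operator algebra of rank $8$ or $16$. As $W_1 = 0$, we get
$W = \C$.

There are $24$ even unimodular lattices of rank $24$, and $V^\natural$
has a self-dual $\Z$-form by \cite{C}. \pfbox

\begin{rema}
{\em The same argument applies in central charge $32$. If $V_1 \neq 0$
and $V$ has no bad primes, then $V$ is a lattice vertex operator algebra
or is isomorphic to $V_{E_8} \otimes W$, where $W$ has central charge
$24$ and $W_1 = 0$. It remains to determine which holomorphic vertex
operator algebras with zero weight one subspace have self-dual integral
forms. The tensor powers of $V^\natural$ do, by \cite{C}. Their cyclic
permutation orbifolds $U^{(n)}$, $n \geq 3$, do not, by Proposition
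\ref{permutation}.}
\end{rema}

\end{document}
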